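\documentclass[conference]{IEEEtran}

\usepackage{amssymb, amsmath, bm, times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bzero}{\boldsymbol{0}}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{An Elementary Approach to the \\
Vector Space Structure of Lattice Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The question of when a lattice partition is a vector space over a finite
field is revisited. Feng, Silva and Kschischang showed that it suffices for
the annihilator to be a product of distinct primes of equal index. Their
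proof decomposes the partition by the Smith normal form and the Chinese
remainder theorem. We prove their theorem without decomposing either the
partition or the ring. We first observe that a single rational prime $p$
annihilates the partition. The underlying ring has at most $p^2$ residues
modulo $p$, and this count identifies the field of scalars. Finally, we
recover the basis used by their encoder and decoder through Gaussian
elimination, and show that the same count yields a converse.
\end{abstract}

\section{Introduction}

In physical-layer network coding (PNC) \cite{ZLL06}, a relay decodes a
combination of several messages from a superposition of signals. Nazer and
Gastpar \cite{NG11} showed how to do this with nested lattices. Messages
correspond to the cosets in a lattice partition $\Lambda/\Lambda'$, so it is
useful to know when these cosets form a vector space over a finite field.

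Feng, Silva and Kschischang \cite[Theorem~2]{FSK10} gave a sufficient
condition in terms of the annihilator of $\Lambda/\Lambda'$. They derived it
from the structure theory of modules over a principal ideal domain (PID),
which also underlies their journal paper \cite{FSK13}. The theorem motivated
the product construction of Huang {\em et al.} \cite{HNT14}, which rests on
the Chinese remainder theorem. Wang {\em et al.} \cite{WBHM15} later studied
lattice partitions through their primary components.

All of these works split a module or a ring into pieces. This suggests a
question: {\em Can the field of scalars be found without any splitting?}

We show that it can. First, the hypothesis forces $p\Lambda\subseteq\Lambda'$
for a rational prime $p$. Second, one inequality shows that the required
field is obtained by reducing modulo $p$ either the integers or the whole
coefficient ring. The proof uses no structure theorem, no normal form, no
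Chinese remainder theorem, and no isomorphisms between finite fields.

The ingredients are classical. That $p\Lambda\subseteq\Lambda'$ makes
$\Lambda/\Lambda'$ a vector space over $\FF_p$ is standard; see, e.g.,
\cite[Sec.~2]{BO20}. Our inequality is the usual reason why a residue field
of a quadratic ring has $p$ or $p^2$ elements, a fact used for PNC in
\cite{HNW15}. Our contribution is the observation that these facts can
replace the decompositions altogether.

The proof occupies Sec.~\ref{sec:prelim} and Sec.~\ref{sec:main}. It does not
depend on anything that follows.

\section{Lattice Partitions as Vector Spaces}

\subsection{Problem Formulation}

We work in the setting of \cite{FSK10}. The coefficient ring is a subring of
$\CC$ of the form
\[
R=\ZZ[\omega]=\{a+b\omega \mid a,b\in\ZZ\}.
\]
It is assumed in \cite{FSK10} that $R$ is a PID, but we will not need this.
An {\em $R$-lattice} is a set $\Lambda=\{\br\G_\Lambda\mid\br\in R^n\}$, where
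the complex matrix $\G_\Lambda$ has $n$ linearly independent rows. Given an
$R$-lattice $\Lambda'\subseteq\Lambda$ of finite index, the {\em lattice
partition} is the finite $R$-module $M=\Lambda/\Lambda'$. Its
{\em annihilator} is the ideal $\Ann(M)=\{r\in R\mid rM=0\}$.

The hypothesis of \cite[Theorem~2]{FSK10} is
\begin{equation}\label{eq:hyp}
\Ann(M)=(p_1\cdots p_s),\qquad |R:(p_i)|=q \ \text{ for all } i,
\end{equation}
where $p_1,\ldots,p_s$ are distinct primes of $R$ and $q$ is finite. The
conclusion is that $M$ is isomorphic to a vector space over $\FF_q$, a field
with $q$ elements. We take $s\ge1$, since $s=0$ means $M=0$.

As usual, {\em distinct} primes are primes that generate distinct ideals.
This reading is necessary: the primes $2+i$ and $-(2+i)$ have index $5$ in
$\ZZ[i]$, but the quotient by their product is cyclic of order $25$.

Our task is thus to give the additive group of $M$ a scalar multiplication by
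a field with $q$ elements. Our scalars will act through elements of $R$.

\subsection{Feng-Silva-Kschischang's Approach}\label{sec:known}

The proof in \cite{FSK10} has three steps. The Smith normal form gives
$M\cong\bigoplus_j R/(d_j)$, where each $d_j$ divides $p_1\cdots p_s$. The
Chinese remainder theorem splits each summand into fields $R/(p_i)$. These
fields are then identified with one another, because finite fields of equal
size are isomorphic.

A routine shortcut, which we regard as folklore, removes the first step. The
other two steps give a ring isomorphism
\[
R/\Ann(M)\cong\FF_q\times\cdots\times\FF_q,
\]
and the diagonal copy of $\FF_q$ acts on $M$. This is the simplest earlier
argument that we know of. It is short on the page because it quotes two
theorems \cite{DF04}: the Chinese remainder theorem and the uniqueness of
finite fields. We now dispense with both.

\section{An Elementary Approach}

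\subsection{Preliminaries}\label{sec:prelim}

We use three immediate consequences of the definitions.

\begin{enumerate}
\item[(a)] {\em A finite integral domain is a field, and its size is a power
of its characteristic $p$.} Indeed, multiplication by a nonzero element is
injective, hence onto, and the field is a vector space over $\ZZ/p\ZZ$.

\item[(b)] {\em If distinct primes $p_1,\ldots,p_s$ all divide $r$, so does
their product.} Indeed, if $r=p_1\cdots p_{j-1}c$, then $p_j$ divides none of
the earlier primes, so it divides $c$.

\item[(c)] {\em If $pM=0$ for an integer $p$, then $M$ is a module over both
$\ZZ/p\ZZ$ and $R/(p)$.} Indeed, $rm$ then depends only on $m$ and on the
residue of $r$ modulo $p$.
\end{enumerate}

\subsection{The Field of Scalars}\label{sec:main}

Assume (\ref{eq:hyp}). By (a), each $R/(p_i)$ is a field, and its
characteristic is the rational prime $p$ of which $q$ is a power. So every
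$p_i$ divides $p$. By (b), their product divides $p$, and therefore
\begin{equation}\label{eq:killed}
pM=0.
\end{equation}

If $q=p$, then (c) makes $M$ a vector space over $\ZZ/p\ZZ$.

Otherwise $q\ge p^2$. Reducing $a$ and $b$ in $a+b\omega$ modulo $p$ gives
\begin{equation}\label{eq:count}
|R:(p)|\le p^2\le q=|R:(p_1)|.
\end{equation}
The inclusion $(p)\subseteq(p_1)$ is therefore an equality, and (c) makes $M$
a vector space over the field $R/(p)=R/(p_1)$.

In both cases the field has $q$ elements. This completes the proof of
\cite[Theorem~2]{FSK10}, in the following explicit form.

\medskip
\begin{thm}\label{thm:main}
Suppose that $M=\Lambda/\Lambda'$ satisfies (\ref{eq:hyp}), and let $p$ be the
rational prime dividing $q$. Put $\FF_q=\ZZ/p\ZZ$ if $q=p$, and
$\FF_q=R/(p)$ otherwise. Then $\FF_q$ is a field with $q$ elements, and $M$ is
a vector space over it under
\[
(r \bmod p)\cdot(\boldsymbol{\lambda}+\Lambda')
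   = r\boldsymbol{\lambda}+\Lambda'.
\]
In particular, $M\cong\FF_q^k$ with $k=\log_q|\Lambda:\Lambda'|$.
\end{thm}
\medskip

\begin{exam}\label{ex:gauss}
Let $\Lambda=R=\ZZ[i]$. For $\Lambda'=3R$, we have $q=9$, and the scalars are
the Gaussian integers modulo $3$. For $\Lambda'=5R$, the primes are $2\pm i$
and $q=5$. The scalars are now the integers modulo $5$, and the cosets of $1$
and $i$ form a basis.
\end{exam}
\medskip

Facts (a)--(c) are also part of the shortcut in Sec.~\ref{sec:known}, where
(b) is the computation of the kernel of $R\to\prod_i R/(p_i)$. The shortcut
must go on to show that this map is onto and that its target fields are
isomorphic. The count (\ref{eq:count}) takes the place of both steps.

\subsection{The Action of the Ring}

A relay combines lattice points with coefficients from $R$, so we describe
how $R$ acts on the vector space of Theorem~\ref{thm:main}. Since $R$ is
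commutative, each of its elements acts $\FF_q$-linearly.

The natural map $\FF_q\to R/(p_i)$ is a homomorphism between fields of equal
size, hence a bijection. Reduction modulo $p_i$ can thus be viewed as a ring
homomorphism $\sigma_i:R\to\FF_q$. If $s=1$, then $p_1M=0$, so each $r$ acts
as the scalar $\sigma_1(r)$. In this case $M\cong\FF_q^k$ is an isomorphism of
$R$-modules for the action
$r\cdot\boldsymbol{w}=\sigma_1(r)\boldsymbol{w}$ used in \cite{FSK10}.

If $s\ge2$, no single homomorphism $R\to\FF_q$ can describe the action. Its
kernel would equal $\Ann(M)$, which is not a prime ideal. The derivation in
\cite{FSK10} instead gives coordinates on which $R$ acts separately. This goes
beyond the statement of the theorem, but it too can be recovered.

\medskip
\begin{prop}
Under (\ref{eq:hyp}), $M$ has a basis such that $R$ acts on each basis vector
through one of $\sigma_1,\ldots,\sigma_s$.
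\end{prop}
\begin{IEEEproof}
For $s=1$, any basis will do. If $s\ge2$, then $q=p$, since otherwise
(\ref{eq:count}) would give $(p_i)=(p)$ for every $i$. Choose integers $c_i$
representing $\sigma_i(\omega)$. They are distinct modulo $p$, because
$\sigma_i(\omega)$ determines $\sigma_i$ and the kernels $(p_i)$ are distinct.
The element $\prod_i(\omega-c_i)$ is a multiple of $p_1\cdots p_s$, so it
annihilates $M$. A linear operator annihilated by a product of distinct
linear factors is diagonalizable, with eigenvalues among the roots. Apply
this to multiplication by $\omega$. On an eigenvector with eigenvalue $c_i$,
the element $a+b\omega$ acts as $a+bc_i=\sigma_i(a+b\omega)$.
\end{IEEEproof}

\section{Applications of the Elementary Approach}

We close with three further uses of reduction modulo a prime.

\subsection{Encoding and Decoding Revisited}

The encoder and decoder of \cite{FSK10} are presented for $\Ann(M)=(\pi)$ with
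$\pi$ prime. They rely on a basis adapted to both lattices, obtained there
from the Smith normal form. Gaussian elimination over $\FF_q$ is enough. The
calculation is the familiar one for a Construction~A lattice built from a
systematic code \cite{CS99}.

Let $\sigma:R\to\FF_q$ be reduction modulo $\pi$, applied entrywise. Write
$\G_{\Lambda'}=\bJ\G_\Lambda$ with $\bJ$ over $R$, and let
$C\subseteq\FF_q^n$ be the row space of $\sigma(\bJ)$. Since
$\pi\Lambda\subseteq\Lambda'$,
\[
\br\G_\Lambda\in\Lambda'\iff\sigma(\br)\in C.
\]
Let $n-k$ be the dimension of $C$. After reordering the basis of $\Lambda$,
row reduction gives a generator matrix $[\,\sigma(\bB)\ \ \bI_{n-k}\,]$ for
$C$, with $\bB$ over $R$. Put
\[
\G=\begin{bmatrix}\bI_k&\bzero\\ \bB&\bI_{n-k}\end{bmatrix}\G_\Lambda .
\]
The block matrix is invertible over $R$, so $\G$ generates $\Lambda$. For
$\br_1\in R^k$ and $\br_2\in R^{n-k}$, the point
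\[
(\br_1,\br_2)\G=(\br_1+\br_2\bB,\ \br_2)\G_\Lambda
\]
lies in $\Lambda'$ exactly when $\sigma(\br_1)=\bzero$. This proves the next
statement, which recovers \cite[Example~1 and Proposition~1]{FSK10}.

\medskip
\begin{prop}
The matrices $\G$ and $\mathrm{diag}(\pi\bI_k,\bI_{n-k})\,\G$ generate
$\Lambda$ and $\Lambda'$, respectively. The map
$(\br_1,\br_2)\G\mapsto\sigma(\br_1)$ is $R$-linear, takes $\Lambda$ onto
$\FF_q^k$, and has kernel $\Lambda'$.
\end{prop}

\subsection{A Converse}

The two fields in Theorem~\ref{thm:main} are the only ones that can act
through elements of $R$. To see this, drop (\ref{eq:hyp}), let $M\ne0$, and
suppose that $R/\Ann(M)$ has a subfield, with the same identity, of size $q$
and characteristic $p$. Then $p\in\Ann(M)$, so
\[
q\le|R:\Ann(M)|\le|R:(p)|\le p^2.
\]
Either $q=p$, or equality holds throughout and the subfield is $R/(p)$. In the
other direction, if $pM=0$, then both $\ZZ/p\ZZ$ and $R/(p)$ map to the nonzero
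ring $R/\Ann(M)$, and such a map is injective when its domain is a field. We
obtain an exact criterion.

\medskip
\begin{prop}
Let $M=\Lambda/\Lambda'$ be nonzero, and let $q$ be a power of a rational
prime $p$. The ring $R/\Ann(M)$ has a subfield of size $q$ with the same
identity if and only if $p\Lambda\subseteq\Lambda'$ and one of $\ZZ/p\ZZ$ and
$R/(p)$ is a field of size $q$.
\end{prop}
\medskip

For instance, $\ZZ[i]/2\ZZ[i]$ meets this criterion with $q=2$, although its
annihilator $((1+i)^2)$ violates (\ref{eq:hyp}).

\subsection{Other Coefficient Rings}

The count (\ref{eq:count}) uses the form $R=\ZZ+\ZZ\omega$, which is a standing
assumption for the lattices of \cite{FSK10}. A different count works over any
integral domain $R$, and in particular over any PID.

Let $M$ be a finite $R$-module satisfying (\ref{eq:hyp}). The proof of
(\ref{eq:killed}) is unchanged. In the chain
\[
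M\supseteq p_1M\supseteq p_1p_2M\supseteq\cdots\supseteq p_1\cdots p_sM=0,
\]
the $i$th quotient is a vector space over $R/(p_i)$, so $|M|=q^k$ for some
$k$. Thus $M$ and $(R/(p_1))^k$ are vector spaces of equal size over
$\ZZ/p\ZZ$, and they are isomorphic as additive groups. So $M$ is again a
vector space over a field with $q$ elements. Unlike Theorem~\ref{thm:main} and
the shortcut of Sec.~\ref{sec:known}, this variant does not relate the scalars
to the action of $R$.

\section{Conclusion}

We have proved the vector space theorem of Feng, Silva and Kschischang
\cite{FSK10} from one divisibility and one inequality. The primes in the
annihilator all divide the same rational prime $p$, and the field of scalars
is $\ZZ/p\ZZ$ or $R/(p)$. The structure theory of modules remains the natural
tool for general lattice partitions \cite{FSK13}, but the partitions covered
by this theorem can be handled by linear algebra alone.

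\end{document}
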